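\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\hd}{\dim_{\rm H}}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}

\begin{document}
\title{\bf On finitely generated subgroups of full Hausdorff dimension in groups of $p$-adic tree automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\bf Abstract.} Ab\'ert and Vir\'ag conjectured that every closed group $G$ of $p$-adic automorphisms of the rooted $p$-ary tree has a topologically finitely generated subgroup of the same Hausdorff dimension. We disprove this by a group of dimension $1/p$ whose finitely generated closed subgroups all have dimension $0$. We then prove the conjecture for every level-transitive $G$ whose dimension is a true limit or is larger than $1/p$, and so for every self-similar level-transitive $G$. The proof uses Fox derivatives and leading monomials, and makes no assumption on rigid stabilizers.

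\smallskip\noindent
2020 Mathematics Subject Classification: 20E08, 20E18, 20P05.\\
Key words: rooted tree, Hausdorff dimension, random generation, Fox derivative.}

\sect{Introduction}

Let $p$ be a prime and let $W$ be the infinite iterated wreath product of cyclic groups of order $p$, acting on the rooted $p$-ary tree. If $G_n$ denotes the group induced on the $n$-th level by a closed subgroup $G$, the Hausdorff dimension of $G$ is
\[
\hd G=\liminf_{n\to\infty}\frac{\log |G_n|}{\log |W_n|}.
\]
One says that $G$ has {\it strong} dimension if this lower limit is a limit.

The group $W$ is not finitely generated. In 2005, M. Ab\'ert and B. Vir\'ag ([AV]) showed that three random elements of $W$ nevertheless generate a subgroup of dimension $1$ almost surely. They conjectured that every closed $G\le W$ contains a finitely generated closed subgroup of dimension $\hd G$ ([AV, Conjecture 7.6]), and more strongly that two random elements of $G$ generate such a subgroup. Dimensions of finitely generated subgroups have since been determined for iterated wreath products and finitely generated regular branch groups by J. Fari\~na-Asategui, O. Garaialde Oca\~na and J. Uria-Albizuri ([FGU]). Random subgroups of branch groups are studied in [FR]. These results concern groups with large rigid stabilizers, and to our knowledge the two conjectures have remained open.

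In Section 1 we show that both conjectures are false. There is a group of strong dimension $1/p$ in which every finitely generated closed subgroup has dimension $0$ (Theorem 1.2.1). There is also a counterexample of strong dimension with only $p$ orbits on each level (Theorem 1.2.2).

Our main result says that, among groups of strong dimension, only intransitive groups can be counterexamples to the first conjecture. If $G$ is level-transitive and has strong dimension, or dimension larger than $1/p$, then
\[
\hd \overline{\langle g_1,\dots,g_d\rangle}=\hd G
\]
for independent Haar random $g_1,\dots,g_d\in G$, with probability tending to $1$ as $d\to\infty$ (Theorem 3.3.2). The cases that we do not decide are listed in Remark 3.3.4.

\medskip
{\it Notation.} Finite generation of closed groups is meant topologically, and $\log$ is to the base $p$. We put $[u,w]=uwu^{-1}w^{-1}$ and $\Delta=\{0,\dots,p-1\}$. The $i$-th unit vector is $e_i$. For integer vectors, $\preceq$ is the coordinatewise order, and $\le$ is the lexicographic order in which the coordinate of {\it largest} index is compared first. For an $\F$-space $U$ we write $\bar U=U\otimes\bar{\mathbb F}_p$.

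\sect{\S 1\quad Layers and intransitive groups}

In this section we fix coordinates on $W$ and construct the two counterexamples.

\head{1.1. Labels and layers.} The $n$-th level of the tree is $X_n=\F^n$, with coordinates $x_0,\dots,x_{n-1}$. Let $R_n$ be the algebra of $\F$-valued functions on $X_n$. It has the basis $x^b$ $(b\in\Delta^n)$, and $R_0\subset R_1\subset\cdots$. Following Kaloujnine, we identify $W$ with the group of automorphisms $g$ of $\bigcup R_n$ of the form
\[
g(x_i)=x_i+f_i,\qquad f_i\in R_i\quad (i\ge 0).
\]
We call $f_i$ the {\it label} of $g$ at level $i$. The level stabilizer $\St(n)$ is given by $f_0=\dots=f_{n-1}=0$, and $W_n=W/\St(n)$. Thus $\log|W_n|=(p^n-1)/(p-1)\le p^n$.

For $f\in R_n$, let $[f]\in W_{n+1}$ fix $R_n$ and send $x_n$ to $x_n+f$. Then $g[f]g^{-1}=[gf]$ and $W_{n+1}=R_n\rtimes W_n$. The {\it $n$-th layer} of a closed subgroup $G$ is the $G_n$-module
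\[
K_n(G)=\{f\in R_n\mid [f]\in G_{n+1}\},
\]
and we have
\[
\log|G_n|=\sum_{i<n}\dim K_i(G).\leqno{(1.1.1)}
\]
Hence $G$ has strong dimension $\delta$ if and only if $p^{-n}\dim K_n(G)\to\delta$.

Conversely, suppose that subspaces $U_n\subset R_n$ are given, each invariant under the group $U_{n-1}\rtimes\cdots\rtimes U_0$ built from the earlier ones. Then the elements with $f_n\in U_n$ for all $n$ form a closed subgroup with layers $U_n$.

\head{1.2. Two counterexamples.} Both examples fix $x_0$, and both use a rapidly increasing sequence $1=n_0<n_1<\cdots$.

\head{Theorem 1.2.1.} {\it There is a closed $G\le W$ of strong dimension $1/p$ such that $\hd H=0$ for every finitely generated closed $H\le G$.}

\begin{proof}
A $d$-generated permutation group whose orbits have at most $s$ points has order at most some $C(d,s)$, since a free group of rank $d$ has finitely many subgroups of index at most $s$. Choose $n_j$ inductively so that $n_j\ge n_{j-1}+j$ and $\log C(j,p^{n_{j-1}+j})\le p^{n_j}$.

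Let $c_j\in\{0,1\}$ be the parity of $j$. Put $U_0=0$, and for $n_j\le n<n_{j+1}$ let $U_n$ consist of all functions supported on $\{x_0=c_j\}$. The resulting group $G$ has $\dim K_n(G)=p^{n-1}$ for $n\ge1$, so its strong dimension is $1/p$.

Let $H$ be $d$-generated, $j\ge d$ and $n=n_j+j$. On the part $\{x_0=c_j\}$ of $X_n$, the coordinates $x_i$ with $n_{j-1}\le i<n_j$ are fixed by $G$. The orbits there have at most $p^{n_{j-1}+j}$ points, so $H$ induces a group of logarithmic order at most $p^{n_j}$. On the rest of $X_n$ the labels at the levels $n_j,\dots,n-1$ vanish, and the action factors through $W_{n_j}$. Therefore $\log|H_n|\le 2p^{n-j}$. Now let $j\to\infty$.
\end{proof}

\head{Theorem 1.2.2.} {\it There is a closed $G\le W$ of strong dimension $1/p$, with exactly $p$ orbits on $X_n$ for all $n\ge1$, such that $\hd H\le 1/p^2$ for every finitely generated closed $H\le G$.}

\begin{proof}
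Put $U_0=0$. If $n\ge 1$ is not among $n_1,n_2,\dots$, let $U_n$ consist of the functions that are constant on $\{x_0=c\}$ for each $c\ne0$.

For $n=n_j$ with $j\ge1$, put $m=n_{j-1}+1$, $a=n-m$ and $D=\frac35(p-1)a$. Let $U_n$ consist of the functions that are constant on $\{x_0=c\}$ for each $c\neq 1$, and whose restriction to $\{x_0=1\}$ has total degree at most $D$ in $x_m,\dots,x_{n-1}$. On $\{x_0=1\}$, an element of $G_n$ acts as the product of an element of $W_m$ and a translation of these $a$ variables. So $U_n$ is invariant.

The group $G$ so defined contains the translations of $x_1,x_2,\dots$, and its orbits are the sets $\{x_0=c\}$. If $a\to\infty$ as $j\to\infty$, the law of large numbers gives $\dim U_n\sim p^{n-1}$.

Let $\nu$ be the number of $\alpha\in\Delta^a$ with coordinate sum at most $D/2$. Since $\nu/p^a\to0$ as $a\to\infty$, we may choose $n=n_j$ so large that also $|W_m|(1+p^m)\nu\le p^n/j$.

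Restrict $f\in U_n$ to $\{x_0=1\}$. The span of its translates in the last $a$ variables is spanned by its iterated differences. At most $\nu$ of these have order at most $D/2$. The others have degree less than $D/2$, and lie in a space of dimension at most $p^m\nu$. So the restriction of $f$ generates a $G_n$-module of dimension at most $p^n/j$.

If $H$ has $d$ generators, then $K_n(H)$ lies in the module generated by their labels at level $n$, because $G_{n+1}=U_n\rtimes G_n$. Hence $\dim K_n(H)\le p+dp^n/j$. This gives $\log|H_{n+1}|\le\log|G_n|+o(p^n)$ along $n=n_j$, and the assertion follows.
\end{proof}

\sect{\S 2\quad Leading exponents and Fox derivatives}

In this section we express a layer of a randomly generated subgroup through a space of operators applied to a random vector. We then prepare the tools for estimating its dimension.

\head{2.1. Leading exponents.} Everything in this subsection holds over $\F$ and over $\bar{\mathbb F}_p$. Let $0\le m\le n$, and write $R_n=\bigoplus_\sigma R_m x^\sigma$ with $\sigma\in\Delta^{[m,n)}$. For $c\in\mathbb Z^{[m,n)}$, let $R^{\le c}$ and $R^{<c}$ be the sums of the terms with $\sigma\le c$ and $\sigma<c$. We call this the {\it $m$-filtration}. For a subspace $U\subset R_n$ and $\tau\in\Delta^{[m,n)}$, let $\gr_\tau U\subset R_m$ be the space of coefficients of $x^\tau$ in the elements of $U\cap R^{\le\tau}$.

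The {\it leading exponent} of $f\ne0$ is the largest $b\in\Delta^n$ such that $x^b$ occurs in $f$. Let $\ini(U)$ be the set of leading exponents of the nonzero elements of $U$. Then
\[
|\ini(U)|=\dim U,\qquad \ini(\gr_\tau U)=\{b\in\Delta^m\mid (b,\tau)\in\ini(U)\}.
\]

A linear operator $s$ on $R_n$ has {\it order} $c$ if $sR^{\le\sigma}\subset R^{\le\sigma+c}$ for all $\sigma$. It then induces a map $R^{\le\sigma}/R^{<\sigma}\to R^{\le\sigma+c}/R^{<\sigma+c}$, its {\it symbol at $\sigma$}. We regard the symbol as an operator on $R_m$, equal to zero if $\sigma+c\notin\Delta^{[m,n)}$. Under composition, orders add and symbols compose.

\head{Lemma 2.1.1.} {\it $(1)$ Every $g\in W_n$ has order $0$, and its symbols are given by its action on $R_m$.

$(2)$ Let $m\le i<n$, and let $u\in\St(i)$ have label $f\in R_m$ at level $i$. Then $u-1$ has order $-e_i$, and its symbol at $\sigma$ is multiplication by $\sigma_if$.

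$(3)$ Let $f\in R_n$ have leading exponent $a$. For the $0$-filtration, multiplication by $f$ has order $a$, and its symbol at $b$ is nonzero if $a+b\in\Delta^n$.}

\begin{proof}
For $\varphi\in R_m$, expand $g(\varphi x^\sigma)=(g\varphi)\prod_j(x_j+f_j)^{\sigma_j}$. In a term other than $(g\varphi)x^\sigma$, let $j$ be the largest index for which a factor $f_j$ is taken. The exponent of $x_j$ has dropped and the later exponents are unchanged. This proves (1).

In (2), only $j\ge i$ occurs. The terms with $j>i$ lie in $R^{<\sigma-e_i}$, and those with $j=i$ are $\binom{\sigma_i}{l}f^l\varphi x^{\sigma-le_i}$ with $l\ge1$.

Finally, (3) holds because the lexicographic order is additive and the reduction $x_j^p=x_j$ lowers exponents.
\end{proof}

\head{Definition 2.1.2.} A closed subgroup $P\le W$ is {\it rich from level $n_0$} if it is level-transitive and the constant function $1$ belongs to $K_i(P)$ for all $i\ge n_0$. It is {\it rich} if this holds for some $n_0$.

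\medskip
A closed subgroup containing a rich one is rich. For $P$ as in the definition and $i\ge n_0$, choose $z_i\in P\cap\St(i)$ with label $1$ at level $i$. For $\alpha\in\Delta^n$ supported in $[n_0,n)$ put $D^\alpha=\prod_i(z_i-1)^{\alpha_i}$, in any order. Lemma 2.1.1 for the $0$-filtration gives:
\[
D^\alpha\text{ has order }-\alpha,\text{ and its symbol at $b$ is nonzero exactly when }\alpha\preceq b.\leqno{(2.1.3)}
\]

\head{Lemma 2.1.4.} {\it Let $P$ be rich from level $n_0\le n$, let $U$ be a $P$-submodule of $R_n$, and let $b\in\ini(U)$. If we decrease coordinates of $b$ of index at least $n_0$, or replace all its first $n_0$ coordinates by $0$, the result lies in $\ini(U)$.}

\begin{proof}
The first assertion follows from (2.1.3). For the second, let $\tau$ be the part of $b$ in $[n_0,n)$. The nonzero submodule $\gr_\tau U$ of $R_{n_0}$ has a nonzero vector fixed by the $p$-group $P_{n_0}$. By transitivity this vector is constant.
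\end{proof}

\head{2.2. Adjoining a random element.} Let $P\le G$ be closed subgroups of $W$. Let $g$ be Haar random in $G$, and put $H=\overline{\langle P,g\rangle}$. Fix $n$, put $K=K_n(G)$, and condition on $g$ modulo $\St(n)$. This determines $H_n$. The image of $g$ in $G_{n+1}$ is $[v]\tilde g$, where $\tilde g$ is a fixed lift and $v$ is uniform in $K$.

Let $\Phi=P*\langle t\rangle$ be the abstract free product of $P$ with an infinite cyclic group. Define $\pi_v:\Phi\to G_{n+1}$ by the natural map on $P$ and by $t\mapsto[v]\tilde g$. The induced map $\Phi\to H_n$ does not depend on $v$. Let $\mathcal N$ be its kernel, and let $\Phi$ act on $R_n$ through it.

The Fox derivative ([F]) with respect to $t$ is the map $\partial:\Phi\to\F[H_n]$ determined by
\[
\partial t=1,\qquad \partial h=0\ \ (h\in P),\qquad \partial(ww')=\partial w+w\,\partial w'.
\]
Induction on the length of $w$ gives $\pi_v(w)=[(\partial w)v]\,\pi_0(w)$.

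For $w\in\mathcal N$ write $\pi_0(w)=[f_w]$. The map $w\mapsto(f_w,\partial w|_K)$ is additive on $\mathcal N$ and turns conjugation into left multiplication. Its image $\mathcal L$ is therefore an $H_n$-submodule of $K\oplus\mathrm{End}(K)$, and
\[
K_n(H)=\{f+sv\mid (f,s)\in\mathcal L\}.\leqno{(2.2.1)}
\]
Let $\mathcal S$ be the projection of $\mathcal L$ to $\mathrm{End}(K)$. Submodules of $\mathcal S$ always refer to left multiplication.

For a space $\mathcal A$ of operators and subspaces $U,U'$, we denote by $c(\mathcal A;U,U')$ the codimension of $\{s\in\mathcal A\mid sU\subset U'\}$ in $\mathcal A$.

\head{Proposition 2.2.2.} {\it Let $P$ be rich from level $n_0\le m<n$. Let $r\ge0$, let $i_0,\dots,i_r\in[m,n)$ be distinct, and suppose that $\tau$ and $\tau'=\tau-e_{i_0}-\dots-e_{i_r}$ lie in $\Delta^{[m,n)}$. Let $\mathcal A$ be the span of the following operators on $\bar R_m$:
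\[
\varphi\mapsto f_1\cdots f_r\cdot h\varphi\qquad(h\in P,\ \ f_j\in K_{i_j}(P)\cap R_m).
\]
Put $\lambda=\sum_{m\le i<n}\dim K_i(H)$. Then for every subspace $M\subset\bar K$,}
\[
c(\bar{\mathcal S};\bar K,M)\ \ge\ c(\mathcal A;\gr_\tau\bar K,\gr_{\tau'}M)-\lambda .
\]

\begin{proof}
We use the $m$-filtration. Let $\Psi$ be the set of $w\in\Phi$ which act trivially on $R_m$ and for which $\partial w$ has order $\tau'-\tau$. By the product rule and Lemma 2.1.1 (1), $\Psi$ is a subgroup, and the symbol of $\partial w$ at $\tau$ is an additive function of $w\in\Psi$.

Let $\mathcal B$ and $\mathcal B_0$ be the $\bar{\mathbb F}_p$-spans of these symbols for $w\in\Psi$ and for $w\in\Psi\cap\mathcal N$. The group $\Psi/(\Psi\cap\mathcal N)$ embeds in the kernel of $H_n\to H_m$, which has order $p^\lambda$. So $\mathcal B_0$ has codimension at most $\lambda$ in $\mathcal B$. If an operator of order $\tau'-\tau$ maps $\bar K$ into $M$, its symbol maps $\gr_\tau\bar K$ into $\gr_{\tau'}M$. Hence
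\[
c(\bar{\mathcal S};\bar K,M)\ge c(\mathcal B_0;\gr_\tau\bar K,\gr_{\tau'}M)\ge c(\mathcal B;\gr_\tau\bar K,\gr_{\tau'}M)-\lambda .
\]

It remains to show that $\mathcal A\subset\mathcal B$. Let $m\le i<n$, let $u\in P\cap\St(i)$ have label $f\in R_m$ at level $i$, and let $w\in\Phi$ fix $f$. Then $[u,w]$ acts as an element of $\St(i)$ with label $f-wf=0$ at level $i$. Moreover
\[
\partial[u,w]=\bigl((u-1)-([u,w]-1)\bigr)\,\partial w .
\]
By Lemma 2.1.1 (2), the factor in front of $\partial w$ has order $-e_i$ and symbol $\sigma_if$ at $\sigma$.

Choose $u_j\in P\cap\St(i_j)$ with label $f_j$, and put
\[
w_0=h[z_{i_0},t]h^{-1},\qquad w_j=[u_j,w_{j-1}]\quad(1\le j\le r).
\]
The preceding computation applies at every step, since $t$ fixes $1$ and each $w_j$ fixes $R_m$. Conjugation by $h$ multiplies a derivative by $h$ on the left. Thus $w_r\in\Psi$, and the symbol of $\partial w_r$ at $\tau$ is $\tau_{i_0}\cdots\tau_{i_r}f_1\cdots f_r\,h$. The scalar factor is nonzero.
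\end{proof}

\head{2.3. Generic rank and random rank.} Let $K$ be a finite-dimensional $\F$-space. The {\it generic rank} of a subspace $\mathcal T\subset\mathrm{End}(K)$ is $\rho(\mathcal T)=\max_{v\in\bar K}\dim\bar{\mathcal T}v$. The next lemma is a standard argument on locally linearly dependent operators (cf. [BS]).

\head{Lemma 2.3.1.} {\it If $M=\bar{\mathcal T}v$ has dimension $\rho=\rho(\mathcal T)$, then $c(\bar{\mathcal T};\bar K,M)\le\rho$.}

\begin{proof}
It suffices to show that $sv=0$ implies $s\bar K\subset M$. Suppose that $sv=0$ and $sv'\notin M$, and let $s_1v,\dots,s_\rho v$ be a basis of $M$. The vectors $s_1(v+av'),\dots,s_\rho(v+av'),sv'$ are independent for $a=0$, hence for some $a\ne0$ in $\bar{\mathbb F}_p$. For this $a$ they all lie in $\bar{\mathcal T}(v+av')$, contrary to the definition of $\rho$.
\end{proof}

\head{Lemma 2.3.2.} {\it Let $A(v)$ be a matrix whose entries are polynomials of degree at most $1$ in $v\in\F^l$. Suppose that some $\rho\times\rho$ minor is a nonzero polynomial. Then for uniform $v$ we have $\mathbf E\max(\rho-\mathrm{rank}\,A(v),0)\le\rho/2$. In particular the expected rank is at least $\rho/2$, and the rank is at least $\rho/4$ with probability at least $1/3$.}

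\begin{proof}
The minor has degree at most $\rho$, and vanishes at $v$ to order at least $\rho-\mathrm{rank}\,A(v)$. By the Schwartz--Zippel lemma with multiplicities ([DKSS]), the mean order of vanishing on $\F^l$ of a nonzero polynomial of degree at most $\rho$ is at most $\rho/p$. The last assertion follows from Markov's inequality.
\end{proof}

The loss of a constant factor here disappears when the generic rank stays large on passing to submodules of moderate codimension.

\head{Lemma 2.3.3.} {\it Let $K$ be a module for a finite group, with $\dim K\le N$, and let $\mathcal T_0$ be a submodule of $\mathrm{End}(K)$. Let $\varepsilon>0$ and let $\ell$ be a positive integer. Suppose that $\rho(\mathcal T)\ge\dim K-\varepsilon N$ for every submodule $\mathcal T\subset\mathcal T_0$ of codimension at most $\ell N$. Then for uniform $v\in K$,}
\[
\mathbf P(\codim\mathcal T_0v>2\varepsilon N)\le \frac{4}{\varepsilon\ell}.
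\]

\begin{proof}
Let $v,v',v_1,v_2,\dots$ be independent and uniform in $K$. Let $\mathcal T_j$ be the annihilator of $v_1,\dots,v_j$ in $\mathcal T_0$. It is a submodule of codimension at most $jN$. The numbers $a_j=\mathbf E\dim\mathcal T_jv$ lie in $[0,N]$, so $a_j-a_{j+1}\le N/\ell$ for some $j<\ell$. Put $\mathcal T=\mathcal T_j$.

Let $\mathcal U$ and $\mathcal U'$ be the annihilators of $v$ and of $v'$ in $\mathcal T$. The spaces $\mathcal U'v\subset\mathcal Tv$ and $\mathcal Uv'\subset\mathcal Tv'$ both have expected codimension $a_j-a_{j+1}$. Both lie in $\mathcal T(v+v')$, which has expected dimension $a_j$. Consequently
\[
\mathbf E\dim(\mathcal Tv+\mathcal Tv')\le a_j+2N/\ell,\qquad
\mathbf E\dim\bigl((\mathcal Tv+\mathcal Tv')/\mathcal Tv\bigr)\le 2N/\ell .
\]
Now fix $\mathcal T$ and $v$. By hypothesis, the map $\mathcal T\to K/\mathcal Tv$, $s\mapsto sv'$, has rank at least $\codim\mathcal Tv-\varepsilon N$ for generic $v'$. Lemma 2.3.2 therefore gives
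\[
\mathbf E\max(\codim\mathcal Tv-\varepsilon N,0)\le 4N/\ell .
\]
Since $\mathcal Tv\subset\mathcal T_0v$, Markov's inequality completes the proof.
\end{proof}

\sect{\S 3\quad Subgroups of full dimension in level-transitive groups}

In this section we adjoin two random elements to a rich subgroup, one after the other, and show that the result has full dimension. We then find finitely generated rich subgroups. In 3.1 and 3.2, $G\le W$ is closed and $\hd G>0$.

\head{3.1. The first random element.} Call a level $i$ {\it large} for a closed subgroup $P$ if $\dim K_i(P)\ge p^{0.58\,i}$. We shall obtain the following property:
\[
\text{the number of large levels in }[n-\lfloor\sqrt n\rfloor,n)\text{ tends to infinity with }n.\leqno{(3.1.1)}
\]

\head{Proposition 3.1.2.} {\it Let $P\le G$ be rich and let $g$ be Haar random in $G$. Then $H=\overline{\langle P,g\rangle}$ almost surely satisfies $(3.1.1)$.}

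\begin{proof}
Let $P$ be rich from level $n_0$. By (1.1.1), the layers below $n-J$ contribute at most $p^{n-J}$ to $\log|G_n|$. Since $\hd G>0$, there is therefore a $\delta>0$ such that the levels $n$ with $\dim K_n(G)\ge\delta p^n$ occur with bounded gaps. Call these levels {\it thick}. Fix $J$ with $p^{-J}\le\delta/2$.

Let $n$ be thick and sufficiently large, put $m=n-J$, and use the notation of 2.2. Put $\rho=\rho(\mathcal S)$ and choose $M=\bar{\mathcal S}v_0$ of dimension $\rho$. As $\dim\gr_0K\le\delta p^n/2$, there is $\tau\ne0$ with $\dim\gr_\tau K\ge\delta p^m/2$. Choose $i_0$ with $\tau_{i_0}>0$, and put $\tau'=\tau-e_{i_0}$.

Let $A$ be the set of $\alpha\in\Delta^m$, supported in $[n_0,m)$, for which there is $b\in\ini(\gr_\tau\bar K)$ with $\alpha\preceq b$ and $b-\alpha\notin\ini(\gr_{\tau'}M)$. Consider a nontrivial linear combination of the operators $D^\alpha$ $(\alpha\in A)$ on $\bar R_m$. Let $-\alpha$ be the largest order that occurs, and let $b$ be as in the definition of $A$. By (2.1.3), the combination sends an element of $\gr_\tau\bar K$ with leading exponent $b$ to an element with leading exponent $b-\alpha$. This element is outside $\gr_{\tau'}M$. Proposition 2.2.2 with $r=0$ and Lemma 2.3.1 now give
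\[
|A|\le\rho+\lambda,\qquad \lambda=\sum_{m\le i<n}\dim K_i(H).
\]

To bound $\rho+\lambda$ from below, choose $b\in\Delta^m$ uniformly. Then choose the $\alpha_i$ independently and uniformly in $[0,b_i]$ for $i\ge n_0$, put $\alpha_i=0$ for $i<n_0$, and set $\beta=b-\alpha$. For $i\ge n_0$ the variables $\alpha_i$ and $\beta_i$ have the same law, and
\[
\sum_j\mathbf P(\alpha_i=j)^2=\frac1{p^2}\sum_{k,l=1}^p\frac1{\max(k,l)}\le\frac{2p-3/2}{p^2}\le p^{-3/5}.
\]
The last inequality is checked directly for $p=2,3,5$, and follows from $p^{2/5}>2$ for $p\ge7$. By the Cauchy--Schwarz inequality, each of $\alpha,\beta$ lies in a given set $Q$ with probability at most $(|Q|p^{-3(m-n_0)/5})^{1/2}$.

With probability at least $\delta/2$ we have $b\in\ini(\gr_\tau\bar K)$. In that case $\alpha\in A$ or $\beta\in\ini(\gr_{\tau'}M)$, and both sets have at most $\rho+\lambda$ elements. Hence
\[
\rho+\lambda\ge(\delta/4)^2p^{3(m-n_0)/5}.
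\]

By (2.2.1), $\dim K_n(H)$ is the rank of a matrix that is affine in $v$. Its linear part has a nonzero minor of size $\rho$, so the same minor of the whole matrix is nonzero. By Lemma 2.3.2, with probability at least $1/3$ conditionally on $g$ modulo $\St(n)$,
\[
\sum_{n-J\le i\le n}\dim K_i(H)\ge(\rho+\lambda)/4 .
\]
Call this a success at $n$. It depends only on $g$ modulo $\St(n+1)$. For $n$ sufficiently large, a success makes one of the levels $n-J,\dots,n$ large for $H$.

The interval $[n-\lfloor\sqrt n\rfloor+J,n)$ contains at least $c\sqrt n$ thick levels, with $c>0$ fixed. By the Azuma--Hoeffding inequality, at least a quarter of them are successes, except with probability $O(e^{-c'\sqrt n})$ for some $c'>0$. One large level accounts for at most $J+1$ successes. The Borel--Cantelli lemma gives (3.1.1).
\end{proof}

\head{3.2. The second random element.} The next proposition says that on a quotient of $\bar K$ of dimension at least $\varepsilon p^n$, the operators in $\bar{\mathcal S}$ span a space of dimension much larger than $p^n$. Its proof uses the theorem of [BTK]: an antichain in $(\Delta^l,\preceq)$ is no larger than the largest set of constant coordinate sum, and so has size $o(p^l)$ as $l\to\infty$. Bounds of this kind for submodules of permutation modules go back to Kov\'acs and Newman ([KN]).

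\head{Proposition 3.2.1.} {\it Let $P\le G$ be rich and satisfy $(3.1.1)$, and let $\varepsilon>0$. For all sufficiently large $n$, and for every value of $g$ modulo $\St(n)$, the following holds in the notation of $2.2$. If $M$ is an $H_n$-submodule of $\bar K$ of codimension at least $\varepsilon p^n$, then}
\[
c(\bar{\mathcal S};\bar K,M)\ge p^{1.05\,n}.
\]

\begin{proof}
Let $P$ be rich from level $n_0$. Fix $\eta>0$ so small that $\sum_{l\le\eta m}\binom ml p^l\le p^{0.02m}$ for all large $m$, and put $r=\lceil p/\eta\rceil$. Let $J=\lfloor\sqrt n\rfloor$ and $m=n-J$, and let $I$ be the set of large levels for $P$ in $[m,n)$. The set $E=\ini(\bar K)\setminus\ini(M)$ has density at least $\varepsilon$ in $\Delta^n$.

\smallskip
{\it Step 1: choice of $\tau$ and $\tau'$.} For at least $\varepsilon p^m/2$ elements $b\in\Delta^m$, the fibre of $E$ over $b$ has density at least $\varepsilon/2$. For each such $b$, fix the coordinates in $[m,n)\setminus I$ so that the remaining fibre has density at least $\varepsilon/2$ in $\Delta^I$.

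Since $|I|\to\infty$, for large $n$ this fibre is not a union of $(p-1)r+1$ antichains. It therefore contains a chain of $(p-1)r+2$ elements, whose ends differ in at least $r+1$ coordinates. By Lemma 2.1.4, applied to $\bar K$ and to $M$, all exponents between the two ends belong to $E$. So there are distinct $i_0,\dots,i_r\in I$ and $\tau$ such that $(b,\tau)$ and $(b,\tau')$ lie in $E$, where $\tau'=\tau-e_{i_0}-\dots-e_{i_r}$.

There are at most $p^{2J}$ pairs $(\tau,\tau')$. We fix one of the above form for which
\[
E'=\{b\in\Delta^m\mid (b,\tau)\in E,\ (b,\tau')\in E\}
\]
has density at least $\varepsilon'=\varepsilon p^{-2J}/2$.

\smallskip
{\it Step 2: choice of a set of variables.} For $1\le j\le r$ put $F_j=K_{i_j}(P)\cap R_m$. This is a $P$-module, and Lemma 2.1.4 gives
\[
\dim F_j\ge p^{-J}\dim K_{i_j}(P)>p^{0.57m}
\]
for large $n$. We choose $a^{(j)}\in\ini(F_j)$ in turn. Let $Y_j$ be the set of indices at which $a^{(1)}+\dots+a^{(j)}$ is at least $p-1$, with $Y_0=\emptyset$.

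If $|Y_{j-1}|\ge0.55m$, take any $a^{(j)}$. Otherwise, at most $p^{0.55m}p^{0.02m}$ exponents have fewer than $\eta m$ nonzero entries outside $Y_{j-1}$. We can then take $a^{(j)}$ with at least $\eta m$ such entries. An index receives at most $p-1$ of these entries before it joins some $Y_j$. Since $r\eta m>(p-1)m$, we must have $|Y_r|\ge0.55m$.

Put $Y=Y_r\cap[n_0,m)$, and extend elements of $\Delta^Y$ by zero. Every $a\in\Delta^Y$ is a sum of $r$ exponents supported in $Y$, the $j$-th of which is $\preceq a^{(j)}$. By Lemma 2.1.4 the $j$-th one lies in $\ini(F_j)$. By Lemma 2.1.1 (3), there is a product $q_a=f_1\cdots f_r$, with $f_j\in F_j$, whose leading exponent is $a$.

\smallskip
{\it Step 3: independent operators.} Choose $y\in\Delta^m$, vanishing on $Y$, such that
\[
B=\{a\in\Delta^Y\mid a+y\in E'\}
\]
has at least $\varepsilon'p^{|Y|}$ elements. For $a,\alpha\in B$, the operator $q_aD^\alpha$ on $\bar R_m$ belongs to the space $\mathcal A$ of Proposition 2.2.2. For the $0$-filtration it has order $a-\alpha$. For $\beta\in\Delta^Y$, its symbol at $\beta+y$ vanishes unless $\alpha\preceq\beta$, and is nonzero when $\beta=\alpha$.

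Take a nontrivial linear combination $s$ of these $|B|^2$ operators. Among its terms of largest order, choose $q_aD^\alpha$ with $\alpha$ minimal for $\preceq$. Every other term of that order has a different exponent of $D$, and so has zero symbol at $\alpha+y$.

There is $\varphi\in\gr_\tau\bar K$ with leading exponent $\alpha+y$, and then $s\varphi$ has leading exponent $a+y$. As $(a+y,\tau')\in E$, we get $s\varphi\notin\gr_{\tau'}M$. Thus $c(\mathcal A;\gr_\tau\bar K,\gr_{\tau'}M)\ge|B|^2$. Since $\lambda\le p^n$, Proposition 2.2.2 yields
\[
c(\bar{\mathcal S};\bar K,M)\ge\varepsilon'^{\,2}p^{1.1m-2n_0}-p^n\ge p^{1.05n}
\]
for large $n$.
\end{proof}

\head{Theorem 3.2.2.} {\it Let $G\le W$ be closed with $\hd G>0$, and let $P_0\le G$ be rich. Let $g',g$ be independent Haar random elements of $G$, and put $H=\overline{\langle P_0,g',g\rangle}$. Then almost surely
\[
\log|G_n:H_n|=o(p^n),
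\]
and in particular $\hd H=\hd G$.}

\begin{proof}
By Proposition 3.1.2 we may fix $g'$ such that $P=\overline{\langle P_0,g'\rangle}$ satisfies (3.1.1). Fix $\varepsilon>0$ and a large $n$, and use the notation of 2.2. The submodule $\mathcal T_0=\{s\mid(0,s)\in\mathcal L\}$ has codimension at most $p^n$ in $\mathcal S$, and $\mathcal T_0v\subset K_n(H)$ by (2.2.1).

Let $\mathcal T\subset\mathcal T_0$ be a submodule of codimension at most $n^2p^n$, and let $M=\bar{\mathcal T}v_0$ have dimension $\rho(\mathcal T)$. Then $M$ is an $H_n$-submodule, and Lemma 2.3.1 gives
\[
c(\bar{\mathcal S};\bar K,M)\le (n^2+2)p^n<p^{1.05n}.
\]
By Proposition 3.2.1, $\rho(\mathcal T)\ge\dim K-\varepsilon p^n$. So Lemma 2.3.3 applies with $N=p^n$ and $\ell=n^2$, and
\[
\mathbf P\bigl(\dim K_n(G)-\dim K_n(H)>2\varepsilon p^n\bigr)\le\frac4{\varepsilon n^2}.
\]
By the Borel--Cantelli lemma, for $\varepsilon=1,\frac12,\frac13,\dots$, we have almost surely $\dim K_n(G)-\dim K_n(H)=o(p^n)$. Summing by (1.1.1) gives the assertion.
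\end{proof}

\head{3.3. Finite generation.} Rich subgroups are obtained by counting complements, in the manner of Gasch\"utz.

\head{Lemma 3.3.1.} {\it Let $G\le W$ be closed and level-transitive. Suppose that $\dim K_n(G)\ge\delta p^n$ for all $n\ge n_0$, with $\delta>0$. Then $d$ independent Haar random elements of $G$ generate a rich closed subgroup $P$ with probability tending to $1$ as $d\to\infty$.}

\begin{proof}
We have $P_{n_0}=G_{n_0}$ with probability tending to $1$. Let $n\ge n_0$, condition on the generators modulo $\St(n)$, and suppose that $P_n$ is transitive. There are at least $p^{d\delta p^n}$ equally likely lifts of the generators to $G_{n+1}$.

A lift with $K_n(P)=0$ defines a homomorphism $P_n\to R_n\rtimes W_n$ over the inclusion of $P_n$, that is, a cocycle in $Z^1(P_n,R_n)$. Different lifts give different cocycles. By Shapiro's lemma, $H^1(P_n,R_n)=\mathrm{Hom}(Q,\F)$ for a point stabilizer $Q\le P_n$. Hence $\dim Z^1(P_n,R_n)\le p^n+\log|Q|\le2p^n$. So $K_n(P)=0$ has probability at most $p^{(2-d\delta)p^n}$.

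If $K_n(P)\ne0$, it contains a nonzero fixed vector of $P_n$, and therefore contains $1$. Then $P_{n+1}$ is transitive, and the induction continues. Finally, $\sum_{n\ge n_0}p^{(2-d\delta)p^n}\to0$ as $d\to\infty$.
\end{proof}

\head{Theorem 3.3.2.} {\it Let $G\le W$ be closed and level-transitive, and assume one of the following:

$(1)$ $\liminf p^{-n}\dim K_n(G)>0$;

$(2)$ $G$ has strong dimension;

$(3)$ $\hd G>1/p$;

$(4)$ $G$ is self-similar, that is, it contains the sections of all its elements.

\noindent
Then $d$ independent Haar random elements of $G$ generate a closed subgroup of dimension $\hd G$ with probability tending to $1$ as $d\to\infty$. In particular, $G$ has a finitely generated closed subgroup of the same Hausdorff dimension.}

\begin{proof}
There is nothing to prove if $\hd G=0$, so let $\hd G>0$. Under (1), apply Lemma 3.3.1 to the first $d-2$ elements and Theorem 3.2.2 to the last two.

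Condition (2) implies (1) by (1.1.1). Under (3),
\[
\dim K_n(G)\ge\log|G_{n+1}|-\log|W_n|\ge\frac{p\,\hd G-1-o(1)}{p-1}\,p^n,
\]
so (1) holds again. Under (4), restriction to the sets $\{x_0=c\}$ embeds $K_{n+1}(G)$ in $K_n(G)^p$. Thus $p^{-n}\dim K_n(G)$ is nonincreasing, and we recover the known fact (cf. [FGU]) that (2) holds.
\end{proof}

\head{Example 3.3.3.} Let $1<\theta<p$, and give $x^b$ the weight $\sum b_i\theta^i$. Let $U_n$ be spanned by the monomials of $R_n$ of weight less than $\theta^n$. Substitutions $x_i\mapsto x_i+f_i$ with $f_i\in U_i$ do not raise weights, so by 1.1 the $U_n$ are the layers of a closed group $G$. It contains all translations, and so is level-transitive. It is not finitely generated, because each $U_n$ adds a nontrivial direct factor to the abelianization of the semidirect product.

If the $\xi_j$ are independent and uniform in $\Delta$, then
\[
p^{-n}\dim U_n=\mathbf P\Bigl(\sum_{j=1}^n\xi_j\theta^{-j}<1\Bigr).
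\]
This sequence is nonincreasing and has a positive limit. By Theorem 3.3.2, that limit is the dimension of a finitely generated closed subgroup of $G$.

\head{Remark 3.3.4.} (1) The groups of Theorems 1.2.1 and 1.2.2 satisfy conditions (1) and (2) of Theorem 3.3.2. So transitivity cannot be omitted there, and cannot be weakened to a bounded number of orbits.

(2) We do not decide the first conjecture for all level-transitive groups. A level-transitive counterexample would have $0<\hd G\le1/p$ and $\liminf p^{-n}\dim K_n(G)=0$. Nor do we decide whether two random elements always suffice in the level-transitive case: the number of generators in Theorem 3.3.2 depends on $G$ through Lemma 3.3.1.

\end{document}
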